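# Heralded qudit amplifiers for device-independent quantum key distribution at any detection efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heralding protects device-independent quantum key distribution from channel loss, but known photonic schemes of this kind still need local detection efficiencies of about 80%. We show that a relay made of down-conversion sources, linear optics, optical switches and threshold detectors removes this requirement. For every efficiency $\eta>0$ it delivers a key, secure against general attacks, at a rate proportional to the square root of the channel transmittance. This is the best scaling possible with one relay. Each signal occupies six optical modes, however small $\eta$ is, and no quantum memory is used. The prefactor of the rate is polynomial in $\eta$ but very small, so the result is a proof of principle.

---

The security of a quantum cryptosystem usually depends on a model of its hardware. Device-independent quantum key distribution (diQKD) replaces this model by a test of the observed correlations [1]. The test must account for undetected photons, since an eavesdropper could decide which photons are registered. A photonic implementation therefore has to cope with two kinds of loss: that of the channel, which grows with distance, and that inside the laboratories.

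Heralding deals with the first kind. Gisin, Pironio and Sangouard proposed a qubit amplifier for this purpose [2]. Curty and Moroder then showed that ordinary entanglement swapping between spontaneous parametric down-conversion (SPDC) sources also works [3]. Their relay needs efficiencies near 96% under a restricted security analysis, and near 99% under a conservative one. Later schemes based on single-photon interference achieve rates proportional to $\sqrt{\eta_t}$, where $\eta_t$ is the channel transmittance [4], with thresholds down to 80.2% [5]. The lowest threshold we know for diQKD against general attacks is the 68.5% of Sandfuchs and Renner [6], who build on the random post-selection of Ref. [7]. Bell tests, as opposed to key distribution, are known to tolerate any loss if the dimension grows as the efficiency falls [8].

In this Letter we obtain the square-root scaling with no efficiency threshold and with signals of fixed dimension. Alice and Bob are each joined to an untrusted relay by a pure-loss fiber of transmittance $\sqrt{\eta_t}$. The honest setup contains SPDC sources, passive linear optics, switches and threshold detectors. Every detector, including those of the relay, has efficiency $\eta$, which includes coupling loss. Every switch has transmittance $\eta$, independently of its number of ports. As in Ref. [3], we neglect misalignment. We prove the following.

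*There is an absolute constant $c>0$ with the following property. For all $\eta,\eta_t\in(0,1]$, and dark count probabilities up to $c\,\eta^{600}\sqrt{\eta_t}$, the protocol described below is secure against general attacks, and its asymptotic key rate per transmitted mode satisfies*

$$R\ \ge\ c\,\eta^{600}\sqrt{\eta_t}. \tag{1}$$

For each $\eta$, this rate exceeds the repeaterless bound $-\log(1-\eta_t)$ [9] once $\eta_t$ is small enough. Its dependence on $\eta_t$ is optimal, because even trusted devices cannot exceed $-\log(1-\sqrt{\eta_t})$ with one relay [10]. We have not optimized the power of $\eta$.

The optical model serves only to compute the rate. For security we make the usual assumptions: quantum theory with arbitrary finite dimension, trusted random numbers and classical processing, and an authenticated channel. Each measurement device receives its own settings one at a time, answers before the next arrives, and sends no other signals. It may have quantum memory. The eavesdropper, Eve, controls the relay and all the sources. Logarithms are in base 2, and $\lesssim$, $\gtrsim$, $\asymp$ hide positive absolute constants.

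We begin with the amplifier. It extends to six modes the use of Hong-Ou-Mandel interference by which Pitkanen *et al.* suppress vacuum in a qubit amplifier [11]. Two standard facts are needed. Any matrix of norm at most one is a block of a unitary, so it can be realized with passive optics. Also, the amplitude for single photons in distinct inputs to reach distinct outputs is the permanent of the corresponding submatrix.

Let $N$ be the $6\times6$ matrix whose only nonzero entries are $N_{ii}=1$, $N_{i+1,i}=1$ and $N_{16}=-1$. The amplifier is the network

$$\frac13\begin{pmatrix} I&N\\ 0&I\end{pmatrix}, \tag{2}$$

which has norm at most one since $\|N\|\le2$. Its inputs are six signal modes, followed by six auxiliary modes with one photon each. Its outputs are six detectors, followed by six output modes. We say that it *fires* if all six detectors click.

Suppose for the moment that there are no dark counts and that no auxiliary mode holds more than one photon. If the signal is empty, six clicks require all auxiliary photons to reach different detectors. The amplitude for this is proportional to $\operatorname{per}N=1-1=0$. Hence the amplifier never fires on vacuum, whatever the detection efficiency.

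If instead one photon enters signal mode $j$, the amplitude for firing with one photon in output mode $i$ is proportional to the permanent $L_{ij}$ of $N$ with row $j$ and column $i$ deleted. Exactly one permutation contributes, and it uses $N_{16}$ precisely when $j>i$. So

$$L_{ij}=\begin{cases}+1,& j\le i,\\ -1,& j>i.\end{cases} \tag{3}$$

This matrix is invertible: the differences of consecutive rows, together with the sum of the first and last rows, are twice the unit vectors.

The relay pairs up the photons that survive the fibers, following the adaptive scheme of Azuma, Tamaki and Munro [12]. With SPDC pair sources in its heralding stage, that scheme cannot beat the repeaterless bound [13]. We use the amplifier of Eq. (2) instead.

Each user has an SPDC source with six pairs of modes, whose one-pair component is $\sum_j|j\rangle|j\rangle/\sqrt6$. The idler modes are measured immediately. The signal modes are sent to the relay in blocks of $M=\lfloor1/\sqrt{\eta_t}\rfloor$ parallel pulses, and each pulse enters its own amplifier. If exactly one amplifier fires on each side, switches bring the two outputs to the network

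$$\frac1{\sqrt{26}}\begin{pmatrix} I&I&J_{6\times4}\end{pmatrix}, \tag{4}$$

where $J$ denotes a matrix of ones. This network has norm one. Its last four inputs carry one auxiliary photon each, as in other high-dimensional Bell measurements [14], and its six outputs go to detectors. If all of them click, the block is *successful*, and the relay announces which two pulses it used.

For photons in modes $i$ and $i'$, the relevant permanent of Eq. (4) is proportional to $1-\delta_{ii'}$. Suppose that each user has emitted exactly one pair. A success then consists of eighteen clicks caused by at most eighteen photons, so none of them is missing or lost. The idlers are thus left in the pure state

$$|\Psi\rangle\propto\sum_{j,j'}G_{jj'}|j\rangle|j'\rangle,\qquad G=L^{T}(J_{6\times6}-I)L. \tag{5}$$

The matrix $G$ is invertible and independent of all losses.

Each user has a single detector. A setting of Alice is a vector $v\in\mathbb C^6$, and her idler modes reach the detector with amplitudes $v/|v|$. A setting of Bob is a vector $w$, and he uses the amplitudes $G^{-1}w/|G^{-1}w|$. For vectors of length of order one, Eq. (5) gives

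$$\Pr(\text{both click})\asymp\eta^2\,|v\cdot w|^2,\qquad v\cdot w=\sum_jv_jw_j. \tag{6}$$

No fixed number of key-generating settings can work for all $\eta$ [15]. We therefore use a large family, designed so that certain coincidences vanish, as in Hardy's paradox [16]. Fix $0<\epsilon\le1$. For $f=(s,t,a)\in\mathbb C^4\times\mathbb C^4\times\mathbb C$, define

$$v(f)=(1,\ a,\ \bar s),\qquad w(f)=(\epsilon-a-s^\dagger t,\ 1,\ t). \tag{7}$$

Then $v(f)\cdot w(f')=\epsilon+a-a'+(s-s')^\dagger t'$.

Let $\mathcal F$ be the region $|s|,|t|,|a|\le1$, and draw $f_0=(s,t,a)$ uniformly from it. Next draw a uniformly random two-dimensional complex subspace $V\subset\mathbb C^4$. Given $V$, draw independent vectors $\sigma\in V$ and $\tau\in V^\perp$ with densities proportional to $e^{-|\sigma|^2}$ and $e^{-|\tau|^2}$. Put

$$f_1=(s+\sigma,\ t+\tau,\ a-\sigma^\dagger t+\epsilon). \tag{8}$$

If this point lies outside $\mathcal F$, replace it by $(s,t,a+\epsilon)$. Since $\sigma^\dagger\tau=0$, in either case

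$$\big[\,v(f_x)\cdot w(f_y)\,\big]_{x,y=0,1}=\begin{pmatrix}\epsilon&0\\ 2\epsilon&\epsilon\end{pmatrix}. \tag{9}$$

To obtain finitely many settings, we round the real and imaginary parts of the five variable entries of each vector to multiples of $\delta=\beta\epsilon$, with $\beta$ small. This changes the entries of Eq. (9) by $O(\delta)$. We call the rounded quadruple $e=(v_0,w_0,v_1,w_1)$ a *label*, and note that $w_0\ne w_1$. There are $O(\delta^{-40})$ labels, and the set $\mathcal W$ of Bob's rounded vectors has $O(\delta^{-10})$ elements.

The protocol is as follows.

1. For each block, Alice privately draws a label $e$ and a bit $x$ with $\Pr(x=1)=\beta/(1+\beta)$. She uses the setting $v_x$ for all its pulses. Bob uses a uniformly random setting from $\mathcal W$.
2. Each successful block is a *round*, whose outcomes are those of the two announced pulses. After $k\ell$ rounds, the users publicly select one round at random from each group of $\ell$ consecutive rounds. They discard the others.
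3. For each selected round, Alice announces $e$ and whether she had a click. If Bob's setting was $w_1$, he sets $y=1$. If it was $w_0$, he sets $y=0$ with probability $\beta$. Otherwise $y$ is undefined. He declares the round *conclusive* if $y$ is defined and both detectors clicked.
4. Alice's raw key symbol is $K=x$ in a conclusive round and $K=0$ otherwise. She sends an error-correction syndrome of fixed length and a verification hash. Bob decodes using his bits $y$, checks the hash, and checks a score defined below. If both checks pass, they perform privacy amplification.

The key is thus encoded in the choice of setting, as in the B92 protocol [17], and $\beta$ implements a random post-selection [7]. Let $P_{xy}$ be the probability that both devices click on the settings $v_x,w_y$, averaged over $e$. For arbitrary devices,

$$\Pr(\text{conclusive},x,y)=\kappa\,\beta^{\,x-y}P_{xy},\qquad \kappa=\frac{\beta}{(1+\beta)|\mathcal W|}. \tag{10}$$

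One might expect that discarding almost every round opens the detection loophole. We now show that Eve cannot know the key once $P_{00}$ exceeds a constant times $\epsilon^3$. The honest value is of order $\eta^2\epsilon^2$, so for any $\eta$ a small enough $\epsilon$ meets this condition.

Consider one round with arbitrary devices. We may take their joint state $|\psi\rangle$ with an outside system $E'$ to be pure. By enlarging the devices, we may also describe clicks by projectors $A_v$ and $B_w$. Define the vectors $u_x=A_{v_x}\otimes B_{w_x}|\psi\rangle$. We claim that

$$\mathbb E_e\,|\langle u_0|u_1\rangle|\ \ge\ c_0P_{00}^2-71\,\epsilon^3P_{00},\qquad c_0=3^{-19}. \tag{11}$$

The proof is a spectral argument of the type behind Lovász's theta bound [18]. For $f\in\mathcal F$, let $u(f)=A_v\otimes B_w|\psi\rangle$, where $v,w$ are the rounded versions of $v(f),w(f)$. Let $u(f)=0$ elsewhere. On square-integrable vector-valued functions on $\mathbb C^9$, define

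$$\begin{aligned}(Tu)(s,t,a)&=\mathbb E\,u(s+\sigma,\ t+\tau,\ a-\sigma^\dagger t),\\ (Uu)(s,t,a)&=u(s,t,a+\epsilon).\end{aligned}$$

Write $|\mathcal F|$ for the volume of $\mathcal F$. Dropping the draws in which $f_1$ was replaced, we get

$$|\mathcal F|\,\mathbb E_e|\langle u_0|u_1\rangle|\ge\operatorname{Re}\langle u,TUu\rangle,\qquad \|u\|^2=|\mathcal F|P_{00}. \tag{12}$$

Now take the Fourier transform in $t$ and $a$, with kernel $e^{-i\operatorname{Re}(\xi^\dagger t+\bar\omega a)}$. The operator $U$ becomes multiplication by $e^{i\epsilon\operatorname{Re}\omega}$. Because $\sigma^\dagger\tau=0$, the shift in the definition of $T$ becomes

$$\hat u(s,\xi,\omega)\ \mapsto\ e^{i\operatorname{Re}\xi^\dagger\tau}\,\hat u(s+\sigma,\ \xi+\omega\sigma,\ \omega).$$

For $\omega\ne0$, put $z=\xi/\omega$. The shift sends $z$ to $z+\sigma$ and leaves $s-z$ unchanged. Averaging over $\tau$, we find that for fixed $\omega$ and $s-z$ the operator $T$ acts on functions of $z\in\mathbb C^4$ as

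$$(T_\omega g)(z)=\mathbb E_{V,\sigma}\Big[e^{-|\omega|^2|z_\perp|^2/4}\,g(z+\sigma)\Big], \tag{13}$$

where $z_\perp$ is the projection of $z$ onto $V^\perp$. For each $V$, this is a positive multiplier on $V^\perp$ tensored with a Gaussian convolution on $V$. Hence $T_\omega$ and $T$ are positive semidefinite.

To bound the norm of $T_\omega$, we apply it to $m(z)=|z|^{-3}$ and use three facts. First, a centered Gaussian gives the largest weight to a ball when that ball is centered too. Since $r=|\sigma|^2$ has density $re^{-r}$, this implies $\mathbb E_\sigma|z+\sigma|^{-3}\le\mathbb E|\sigma|^{-3}=\sqrt\pi$. Second, $e^{-r^2/4}\le3.3\,r^{-3}$ for all $r>0$. Third, $r=|z_\perp|^2/|z|^2$ has density $6r(1-r)$ on $[0,1]$, so $\mathbb E_V|z_\perp|^{-3}=8|z|^{-3}$. Together these give

$$T_\omega m\le47\,|\omega|^{-3}\,m .$$

The kernel of $T_\omega$ is symmetric and nonnegative, so the Schur test yields $\|T_\omega\|\le47|\omega|^{-3}$.

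For $|\omega|\le1/\epsilon$ we have $\cos(\epsilon\operatorname{Re}\omega)\ge\frac12$. For larger $|\omega|$ we have $\cos(\epsilon\operatorname{Re}\omega)-\frac12\ge-\frac32$ and $\|T_\omega\|\le47\epsilon^3$. By Plancherel's theorem,

$$\operatorname{Re}\langle u,TUu\rangle\ \ge\ \tfrac12\langle u,Tu\rangle-71\,\epsilon^3\|u\|^2. \tag{14}$$

It remains to bound $\langle u,Tu\rangle$. The component of $u$ along $|\psi\rangle$ is $\phi(f)=\langle\psi|u(f)\rangle$, which is nonnegative and has integral $|\mathcal F|P_{00}$. Since $T$ is positive semidefinite and acts on each component separately, $\langle u,Tu\rangle\ge\langle\phi,T\phi\rangle$.

Let $\chi$ be the indicator function of the dilated region $3\mathcal F$, whose volume is $3^{18}|\mathcal F|$. Shifts with $|\sigma|,|\tau|\le2$ map $\mathcal F$ into $3\mathcal F$, so $T\chi\ge(1-5e^{-4})^2>\sqrt{2/3}$ on $\mathcal F$. Also $T\chi\le1$ everywhere. The Cauchy-Schwarz inequality for $T$ gives

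$$\langle\phi,T\phi\rangle\ge\frac{\langle\phi,T\chi\rangle^2}{\langle\chi,T\chi\rangle}\ge\frac23\,3^{-18}\,|\mathcal F|\,P_{00}^2 .$$

Combined with Eqs. (12) and (14), this proves Eq. (11).

Next we turn the overlap into entropy. Let $Z$ consist of the announcements of step 3 together with, in a conclusive round, the bit $x\oplus y$. Including this bit can only help Eve.

Condition on a conclusive round with label $e$ and $x=y$. The vectors $u_0$ and $u_1$ purify the unnormalized states of $E'$ for the two key values. Let $S_e=|u_0|^2+|u_1|^2$. By Helstrom's formula, any guess of $K$ from $E'$ is wrong with probability at least

$$\tfrac12\Big(1-\sqrt{1-4|\langle u_0|u_1\rangle|^2/S_e^2}\Big)\ \ge\ |\langle u_0|u_1\rangle|^2/S_e^2 .$$

The conditional von Neumann entropy is at least the min-entropy, which is at least the optimal error probability. All other values of $Z$ contribute nonnegative entropy. For every $\theta\ge0$, therefore,

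$$\begin{aligned}H(K|ZE')&\ge\kappa\,\mathbb E_e\frac{|\langle u_0|u_1\rangle|^2}{S_e}\\ &\ge\kappa\Big[2\theta\,\mathbb E_e|\langle u_0|u_1\rangle|-\theta^2(P_{00}+P_{11})\Big].\end{aligned}$$

Let $\bar P_{xy}$ be the values of $P_{xy}$ for the honest setup. Let $\mathbf 1_j$ indicate a conclusive round with $x=y=j$. We define the *score* of a round, a function of $K$ and $Z$, as

$$\gamma=2\theta\big[(2c_0\bar P_{00}-71\epsilon^3)\mathbf 1_0-\kappa c_0\bar P_{00}^2\big]-\theta^2(\mathbf 1_0+\mathbf 1_1). \tag{15}$$

Using Eqs. (10) and (11) and the inequality $P_{00}^2\ge2\bar P_{00}P_{00}-\bar P_{00}^2$, we obtain for all states and measurements

$$H(K|ZE')\ \ge\ \mathbb E\,\gamma. \tag{16}$$

We now evaluate the honest setup with all multi-pair terms and dark counts included. A user's source emits $n$ pairs with probability $\binom{n+5}{5}(1-\lambda)^6\lambda^n$, where $\lambda$ is small. The local measurements commute with the idler photon number. Hence $n$, and the number of photons that reach the relay, can be treated as classical variables. Put $\mu=\lambda^2\sqrt{\eta_t}$, and let the dark count probability be at most $\mu\eta$.

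Each auxiliary photon comes from a multiplexed source [19]. This consists of $\lceil1/(\mu\eta)\rceil$ SPDC sources with pair distribution $(1-\mu)\mu^n$, and a switch that selects the first one whose herald clicks. For each of these sources, a click has probability $\asymp\mu\eta$, and so does a click with $n=1$. A click with $n\ge2$ has probability $\lesssim\mu^2\eta$. After the switch, the auxiliary mode is therefore diagonal in photon number. It holds one photon with probability $\gtrsim\eta$, and more than one with probability $\lesssim\mu$.

Call a dark count or a multiphoton auxiliary pulse in the networks (2) and (4) a *fault*. An amplifier can fire only if a signal photon arrives or it suffers a fault, so it fires with probability $\lesssim\lambda\sqrt{\eta_t}$. Fix one pulse on each side. The other $2M-2$ amplifiers are independent of these two, and they all stay silent with probability $1-O(\lambda)\ge\frac12$.

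A success with one pair per user and no fault produces the state (5). It requires two signal photons, sixteen auxiliary photons, two further switch passages and eighteen detections. Its probability is thus $\gtrsim\lambda^2\eta_t\,\eta^{36}$.

Any other success arises in one of two ways. One amplifier may have a fault or receive light from a multi-pair emission, which has probability $\lesssim\lambda^2\sqrt{\eta_t}$, while the other amplifier fires. Alternatively, both may fire while the network (4) has a fault. The total probability of these events is $\lesssim\lambda^3\eta_t$.

The unwanted successes thus form a fraction $\lesssim\lambda\eta^{-36}$, independently of distance. Choose $\lambda=\eta^{38}\delta^2$. Then these events and the users' dark counts change each coincidence probability by $O(\eta^2\delta^2)$. Writing $p=\eta^2\epsilon^2$, we get from Eqs. (6) and (9), for $\beta$ below an absolute constant,

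$$\bar P_{00}\asymp\bar P_{11}\asymp\bar P_{10}\asymp p,\qquad \bar P_{01}\lesssim\beta^2p. \tag{17}$$

Summing over the $M^2\asymp1/\eta_t$ pairs of pulses shows that a block is successful with probability

$$P_{\rm succ}\gtrsim\lambda^2\eta^{36}. \tag{18}$$

The remaining parameters can now be fixed. Take $\epsilon=c_1\eta^2$, with the absolute constant $c_1$ so small that $71\epsilon^3=71c_1p\le c_0\bar P_{00}/2$. Take $\theta=c_0\bar P_{00}^2/[2(\bar P_{00}+\bar P_{11})]$. The honest mean score is then

$$\bar\gamma\ \ge\ \frac{\kappa\,c_0^2\,\bar P_{00}^4}{4(\bar P_{00}+\bar P_{11})}\ \gtrsim\ \kappa p^3. \tag{19}$$

By Eqs. (10) and (17), a round is conclusive with probability $\asymp\kappa p$, and conclusive rounds have an error rate $Q\lesssim\beta$. The binary entropy of $Q$ is $\lesssim Q^{4/5}$, so error correction costs $\lesssim\kappa p\,\beta^{4/5}$ bits per selected round. Take $\beta=c_2p^{5/2}$, with $c_2$ so small that this cost is at most $\bar\gamma/8$.

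In step 4, the syndrome has $\lceil k\bar\gamma/4\rceil$ bits. Bob computes the average score from his decoded string and accepts if it is at least $3\bar\gamma/4$. Honest rounds are independent and identically distributed, so decoding and acceptance both succeed with probability tending to one as $k\to\infty$.

Finally we treat general attacks. A device with memory could use its later clicks to disclose earlier key bits [20]. The sampling in step 2 limits this leakage, by the following result of Sandfuchs and Renner (Theorem 2.1 and Fact 2.3 of Ref. [6]).

*Let $k\ell$ channels act in sequence on a memory that is initially correlated with a system $E$. Let each channel output a private register $X$ and a public register $Z$. Suppose that $H(X|ZE')\ge\Lambda$ for each channel and for every input state of the memory and an outside system $E'$. Keep one uniformly random round $W_i$ from each group of $\ell$ consecutive rounds. Then, for every $\alpha>1$, the kept registers satisfy*

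$$H_\alpha^\uparrow(X^k|Z^kW^kE)\ge k\Big[\Lambda-\frac{2\log|Z|}{\ell}-(\alpha-1)\Delta\Big], \tag{20}$$

*where $|Z|$ is the alphabet size of $Z$, and $\Delta$ depends only on $\ell$ and the two alphabet sizes.*

Here $H_\alpha^\uparrow$ is the sandwiched Rényi entropy, defined by

$$2^{(1-\alpha)H^\uparrow_\alpha(X|Y)}=\min_{\varrho_Y}\operatorname{Tr}\Big[\Big(\varrho_Y^{\frac{1-\alpha}{2\alpha}}\rho_{XY}\,\varrho_Y^{\frac{1-\alpha}{2\alpha}}\Big)^{\alpha}\Big]. \tag{21}$$

Our protocol has this sequential form. Eve receives nothing from the measurement devices until all measurements are over. We may therefore assume that she prepares all their quantum inputs and all relay announcements at the outset, and that these are stored in the memory. Unsuccessful blocks only update the memory between rounds. For unselected rounds we define $K$ and $Z$ as if steps 3 and 4 had been applied.

To include the score test, we use an auxiliary register as in the proof of the entropy accumulation theorem [21]. In the analysis only, let each round also output a variable $D$ that is uniform on $d=\lceil2^{\Lambda-\gamma}\rceil$ values. Choose the constant $\Lambda$ so large that $\log d\le\Lambda-\gamma+\bar\gamma/8$ for all three possible scores. By Eq. (16),

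$$H(KD|ZE')=H(K|ZE')+\mathbb E\log d\ \ge\ \Lambda .$$

Hence Eq. (20) applies to $X=KD$. We take $\ell=\lceil16\log|Z|/\bar\gamma\rceil$.

Let $\Omega$ be the event that Bob decodes correctly and accepts. It is determined by $K^k$, $Z^k$ and the public hash seeds, which we include in $E$. The minimum in Eq. (21) can be restricted to states that are block diagonal in the public classical data. The trace is then a sum of nonnegative terms, one for each value of $K^k$ and these data.

The presence of $D^k$ multiplies each term by $(\prod_id_i)^{1-\alpha}$, and on $\Omega$ we have $\prod_id_i\le2^{k(\Lambda-5\bar\gamma/8)}$. Dropping the terms outside $\Omega$ and normalizing gives

$$H_\alpha^\uparrow(K^k|Z^kW^kE)_{\rho|\Omega}\ge k\Big[\frac{\bar\gamma}2-(\alpha-1)\Delta\Big]-\frac{\alpha}{\alpha-1}\log\frac1{\Pr(\Omega)}. \tag{22}$$

Fix a security parameter $\varepsilon_s>0$. A verification hash of $\lceil\log(1/\varepsilon_s)\rceil$ bits ensures that Bob accepts a wrong string with probability at most $\varepsilon_s$. If $\Pr(\Omega)<\varepsilon_s$, a key is then produced with probability below $2\varepsilon_s$, and there is nothing more to prove.

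Otherwise we set $\alpha=1+1/\sqrt k$ and use the standard bound $H_{\min}^{\varepsilon_s}\ge H_\alpha^\uparrow-\log(2/\varepsilon_s^2)/(\alpha-1)$ [21,22]. Equation (22) gives a smooth min-entropy of at least $k\bar\gamma/2-O(\sqrt k)$, where the last term depends on $\eta$ and $\varepsilon_s$. After subtracting the syndrome and the hash, the leftover hash lemma [22] yields an $O(\varepsilon_s)$-secure key of length $k\bar\gamma/4-O(\sqrt k)$.

Each block uses $6M\le6/\sqrt{\eta_t}$ modes per fiber, so

$$R\ \gtrsim\ \sqrt{\eta_t}\;P_{\rm succ}\,\bar\gamma/\ell .$$

Our choices give $p\asymp\eta^6$, $\beta\asymp\eta^{15}$, $\delta\asymp\eta^{17}$ and $\lambda\asymp\eta^{72}$. It follows that $P_{\rm succ}\gtrsim\eta^{180}$, $\bar\gamma\gtrsim\beta\delta^{10}p^3\asymp\eta^{203}$ and $\ell\lesssim\log(2/\eta)/\bar\gamma$. Therefore $R\gtrsim\eta^{587}\sqrt{\eta_t}$. The dark count probability allowed above is $\mu\eta\asymp\eta^{145}\sqrt{\eta_t}$. This proves Eq. (1).

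In summary, a linear-optical relay with SPDC sources gives diQKD with the optimal single-relay scaling at every positive detection efficiency. Lower efficiency requires more settings and weaker pumping, but neither more modes per signal nor more photons per successful event. The scheme is not practical as it stands. Where the protocols of Refs. [4,5] work, their rates are far above our bound. At fixed $\eta$, our relay contains of order $1/\eta_t$ sources, and the analysis assumes perfect interference and switches whose loss does not grow with their size. It remains open how much of the prefactor can be recovered with better settings and a tighter form of Eq. (11).

---

[1] A. Acín *et al.*, Phys. Rev. Lett. **98**, 230501 (2007); S. Pironio *et al.*, New J. Phys. **11**, 045021 (2009).

[2] N. Gisin, S. Pironio, and N. Sangouard, Phys. Rev. Lett. **105**, 070501 (2010).

[3] M. Curty and T. Moroder, Phys. Rev. A **84**, 010304(R) (2011).

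[4] A. Steffinlongo *et al.*, arXiv:2409.17075; M. Ishihara *et al.*, arXiv:2508.02262.

[5] M. Moradi, M. Afsary, P. Mironowicz, E. Oudot, and M. Stobińska-Moretto, arXiv:2507.23254.

[6] M. Sandfuchs and R. Renner, arXiv:2612.45487.

[7] F. Xu, Y.-Z. Zhang, Q. Zhang, and J.-W. Pan, Phys. Rev. Lett. **128**, 110506 (2022).

[8] S. Massar, Phys. Rev. A **65**, 032121 (2002); N. Miklin *et al.*, arXiv:2204.11726; *All Distillable States are Multi-Copy Bell Nonlocal*, arXiv:2612.24527, Appendix A.

[9] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[10] S. Pirandola, Commun. Phys. **2**, 51 (2019).

[11] D. Pitkanen, X. Ma, R. Wickert, P. van Loock, and N. Lütkenhaus, Phys. Rev. A **84**, 022325 (2011).

[12] K. Azuma, K. Tamaki, and W. J. Munro, Nat. Commun. **6**, 10171 (2015).

[13] R. Trényi, K. Azuma, and M. Curty, arXiv:1908.04539.

[14] Y.-H. Luo *et al.*, Phys. Rev. Lett. **123**, 070505 (2019); N. Bharos, L. Markovich, and J. Borregaard, arXiv:2401.15066.

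[15] A. Acín, D. Cavalcanti, E. Passaro, S. Pironio, and P. Skrzypczyk, Phys. Rev. A **93**, 012319 (2016).

[16] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

[17] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[18] L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979).

[19] A. L. Migdall, D. Branning, and S. Castelletto, Phys. Rev. A **66**, 053805 (2002).

[20] M. Sandfuchs and R. Wolf, arXiv:2306.07364.

[21] F. Dupuis, O. Fawzi, and R. Renner, Commun. Math. Phys. **379**, 867 (2020).

[22] M. Tomamichel, *Quantum Information Processing with Finite Resources* (Springer, 2016).
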